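\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,esint,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hW}{\widehat{W}^{s,p}}
\newcommand{\Tail}{\mathrm{Tail}}

\begin{document}

\title{A short proof of H\"older regularity for fractional harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kim, Nowak and Sire that approximate $W^{s,n/s}$-harmonic maps into spheres are H\"older continuous when the kernel is merely measurable. We also obtain their potential estimate. The proof consists of one explicit tangential test function, built from a paraproduct, followed by hole filling. It quotes only Sobolev's inequality and Campanato's criterion. The same test function gives small energy regularity in the supercritical case.
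\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this paper, we revisit the main result of Kim, Nowak and Sire \cite{KNS26} on sphere-valued solutions of nonlocal systems with rough kernels and a right-hand side, and we prove it by an elementary argument.

\subsection*{The setup}
Let $n\ge1$, $N\ge2$, $s\in(0,1)$ and $p\in(1,\infty)$. Let $a(x,y)$ be measurable and symmetric with $\Lambda^{-1}\le a\le\Lambda$. We write
\[
Df(x,y)\coloneqq f(x)-f(y),\qquad d\nu\coloneqq\frac{dx\,dy}{|x-y|^{n+sp}},\qquad \mathcal C\Omega\coloneqq(\Omega^c\times\Omega^c)^c .
\]
The space $\hW(\Omega)$ consists of all $f\in L^p_{\rm loc}(\R^n)$ with $Df\in L^p(\mathcal C\Omega,\nu)$, and $\hW_{00}(\Omega)$ consists of all $f\in W^{s,p}(\R^n)$ that vanish outside $\Omega$. We set
\[
\langle\cL u,\phi\rangle\coloneqq\iint|Du|^{p-2}Du\cdot D\phi\;a\,d\nu,\qquad
|\mathbf d_{s,a}u|^p(x)\coloneqq\int_{\R^n}\frac{|Du|^p\,a}{|x-y|^{n+sp}}\,dy .
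\]
Given $\mu\in L^1(\Omega;\R^N)$, a map $u\in\hW(\Omega;\R^N)$ with $|u|\equiv1$ on $\R^n$ is a weak solution to
\begin{equation}\label{eq.main}
\cL u=|\mathbf d_{s,a}u|^pu+\mu\quad\text{in }\Omega
\end{equation}
if this identity holds when tested with any bounded $\phi\in W^{s,p}(\R^n;\R^N)$ compactly supported in $\Omega$. We will only use that
\begin{equation}\label{eq.tan}
\langle\cL u,\phi\rangle=\int_\Omega\mu\cdot\phi\,dx\qquad\text{for all such $\phi$ with }\phi\cdot u=0 .
\end{equation}
The energy density and the energy of $u$ are
\[
e(x)\coloneqq\int_{\R^n}\frac{|Du|^p}{|x-y|^{n+sp}}\,dy,\qquad\cE(A)\coloneqq\int_Ae\,dx .
\]

For $n=1$, $s=1/2$, $p=2$, $a\equiv1$ and $\mu=0$, H\"older continuity of solutions is due to Da Lio and Rivi\`ere \cite{DLR11}. Schikorra \cite{Sch15} treated all critical exponents $p=n/s$ by commutator estimates below the natural order of differentiation. Mazowiecka and Schikorra \cite{MS18} simplified this by proving a nonlocal version of the Hardy space theorem of \cite{CLMS93}. See \cite{MPS21} for partial regularity when $p=2$.

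Measurable kernels and data $\mu$ were introduced into this problem in \cite{KNS26}. The proof there extends the div-curl lemma of \cite{MS18} to fields with nonzero divergence, by means of higher differentiability estimates for an auxiliary fractional Poisson problem. It then combines this with a Gagliardo--Nirenberg inequality in BMO and a comparison with the homogeneous system, whose regularity is adapted from \cite{Vin25}.

\subsection{Main results in the critical case}
The following is the main theorem of \cite{KNS26}. In our version $\delta$ does not depend on $N$.

\begin{theorem}\label{thm.holder}
Let $p=n/s$. There is $\delta=\delta(n,s,\Lambda)\in(0,1)$ with the following property. Let $u$ be a weak solution to \eqref{eq.main}, let $B_{2R}(x_0)\Subset\Omega$, and let $\mu\in L^\gamma(B_{2R}(x_0))$. If
\[
0<\vartheta\coloneqq\frac1{p-1}\Big(sp-\frac n\gamma\Big)<\delta,
\]
then $u\in C^\vartheta(B_R(x_0);\R^N)$.
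\end{theorem}

As in \cite{KNS26}, it follows from a pointwise estimate involving the fractional maximal function $M_{\beta,R}(f)(x_0)\coloneqq\sup_{0<r\le R}r^\beta\fint_{B_r(x_0)}|f|\,dx$.

\begin{theorem}\label{thm.pot}
Let $p=n/s$, $1<\gamma<\infty$ and $0<\vartheta<\delta$. There is $\epsilon=\epsilon(n,s,\Lambda)>0$ such that, if $u$ is a weak solution to \eqref{eq.main} in $B_R(x_0)$ with $\cE(B_R(x_0))\le\epsilon^p$, then
\[
\sup_{0<r\le R}r^{-\vartheta}\fint_{B_r(x_0)}|u-(u)_{B_r(x_0)}|\,dx\le c\Big(\epsilon R^{-\vartheta}+M_{\gamma(sp-\vartheta(p-1)),R}(|\mu|^\gamma)(x_0)^{\frac1{\gamma(p-1)}}\Big)
\]
for some constant $c=c(n,s,\Lambda,\gamma,\vartheta)$.
\end{theorem}

The smallness condition holds for all $R$ below a radius $R_0$. This radius depends on $u$, as does the one chosen in the proof in \cite{KNS26}. Scaling shows that it must.

\subsection{Larger exponents and the supercritical case}
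It is remarked in \cite{KNS26} that one can take $\delta=\min\{\alpha,\frac{sp}{p-1}\}$, where $\alpha$ is a H\"older exponent for the homogeneous system. We recover this as well. Let
\[
\Tail_q(f;B_r(z))\coloneqq\Big(r^{sp}\int_{\R^n\setminus B_r(z)}\frac{|f(y)|^q}{|y-z|^{n+sp}}\,dy\Big)^{1/q}.
\]
We call $\alpha\in(0,1]$ \emph{admissible} if there is $c_0$ such that, for every ball $B=B_r(z)$ and every $v\in\hW(B;\R^N)$ with $\cL v=0$ in $B$,
\begin{equation}\label{eq.adm}
r^\alpha[v]_{C^\alpha(B_{r/4}(z))}\le c_0\Big(\fint_B|v|^p\,dx\Big)^{1/p}+c_0\Tail_{p-1}(v;B).
\end{equation}

\begin{theorem}\label{thm.sharp}
Let $n\ge sp$, let $\alpha$ be admissible and put $\delta_*\coloneqq\min\{\alpha,\frac{sp}{p-1}\}$.
\begin{itemize}
\item[(a)] If $n=sp$, then Theorems \ref{thm.holder} and \ref{thm.pot} hold with $\delta_*$ in place of $\delta$.
\item[(b)] If $n>sp$, then Theorem \ref{thm.holder} holds with $\delta_*$ in place of $\delta$, provided that $r^{sp-n}\cE(B_r(z))\le\epsilon^p$ for all $B_r(z)\subset B_{2R}(x_0)$.
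\end{itemize}
Here $\epsilon$ and $c$ depend on $n,s,p,\Lambda,\gamma,\vartheta,\alpha$ and $c_0$.
\end{theorem}

If $p=2$ and $a=a(x-y)$, then every $\alpha<\min\{2s,1\}$ is admissible by \cite[Theorem 1.1]{Now21}. Hence Theorem \ref{thm.sharp} contains the $C^{2s-n/\gamma}$ results of \cite{KNS26}, critical and supercritical, whenever $2s-n/\gamma<\min\{2s,1\}$. For better data it gives $u\in C^\beta$ with some $\beta>s$. Then $|\mathbf d_{s,a}u|^2$ is locally bounded, and what remains is a linear problem. We do not revisit that linear step, nor the Sobolev and parabolic results of \cite{KNS26}.

\subsection{The method}
We would like to test the equation with a given function $w$, but \eqref{eq.tan} only allows tangential test functions. The tangential part of $w$ is $(P-P^T)u$ with $P=w\otimes u$. It is of no use, because $DP$ contains the term $w\otimes Du$, which is not small. We therefore replace the product $w\otimes u$ by a paraproduct. Its increment is $Dw\otimes u$ up to a small error, so testing with $(P-P^T)u$ is almost the same as testing with $w$. Hole filling then applies as if the system were homogeneous, and the tails are absorbed by the energy in the annulus.

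The ingredients have known sources. Testing with an antisymmetric matrix applied to $u$ expresses the conservation law of Shatah and H\'elein \cite{Sha88,Hel90}, whose nonlocal form appears in \cite{Sch15,MS18}. Paraproducts are due to Bony \cite{Bon81}. That their increments behave as described is a basic principle of \cite{GIP15} in the H\"older scale, and a related construction produces the phase of a circle-valued map in \cite{BBM00}. Lemma \ref{lem.para} below is a constructive counterpart of the div-curl estimate of \cite{MS18} and gives a version of it by duality. Hole filling is due to Widman \cite{Wid71} and is also used in \cite{Sch15}. For classical harmonic maps into spheres, a proof without Hardy spaces was given in \cite{CWY99}. Our contribution is the direct use of the paraproduct as a test function. This treats the compensation, the cubic error term and the datum $\mu$ in one step.

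Theorems \ref{thm.holder} and \ref{thm.pot} are proved completely in Sections \ref{sec.pre} and \ref{sec.decay}. Section \ref{sec.sharp} is needed only for Theorem \ref{thm.sharp}.

\section{Preliminaries}\label{sec.pre}
Constants $c$ depend on $n,s,p$ and $\Lambda$, and further dependence is shown by subscripts. We write $p'=p/(p-1)$. Matrices carry the Hilbert--Schmidt norm, and $(\xi\otimes\xi')z=(\xi'\cdot z)\xi$. We set
\[
\|F\|_\nu\coloneqq\|F\|_{L^p(\R^{2n},\nu)},\qquad[f]\coloneqq\|Df\|_\nu,\qquad[f]_*\coloneqq\sup_{\text{balls }B}\Big(\fint_B\fint_B|Df|^p\,dx\,dy\Big)^{1/p}.
\]

\subsection{Basic inequalities}
For a ball $B$ of radius $r$, Jensen's inequality and $|x-y|\le2r$ give
\begin{equation}\label{eq.poinc}
\fint_B|f-(f)_B|^p\,dx\le\fint_B\fint_B|Df|^p\,dx\,dy\le cr^{sp-n}\iint_{B\times B}|Df|^p\,d\nu .
\end{equation}
In particular, $[f]_*\le c[f]$ if $n=sp$.

We quote two classical facts. The first is Sobolev's inequality \cite[Theorems 6.5 and 6.9]{DPV12}: if $n\ge sp$, $1\le q<\infty$ and $q(n-sp)\le np$, then
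\begin{equation}\label{eq.sob}
\|f\|_{L^q}\le c_q[f]\qquad\text{for all }f\in\hW_{00}(B_4).
\end{equation}
The second is Campanato's criterion \cite[Theorem 2.9]{Giu03}: if $0<\vartheta<1$, $f$ is bounded, and $r^{-\vartheta}\fint_{B_r(x)}|f-(f)_{B_r(x)}|$ is bounded uniformly in $x\in B_R(x_0)$ and $r\le R_0$, then $f\in C^\vartheta(B_R(x_0))$.

Our first lemma controls all lower order terms by the energy in an annulus.

\begin{lemma}\label{lem.cut}
Let $u\in\hW(B_4)$, $A\coloneqq B_2\setminus B_1$ and $\bar u\coloneqq(u)_A$. Then
\[
T\coloneqq\int_{\R^n}\frac{|u(y)-\bar u|^p}{(1+|y|)^{n+sp}}\,dy\le c\,\cE(A).
\]
Moreover, if $\eta\in C_c^\infty(B_4;[0,1])$, then
\[
D\big(\eta(u-\bar u)\big)=\eta(x)Du+S\qquad\text{with}\qquad\|S\|_\nu^p\le c_\eta T .
\]
In particular, $[\eta(u-\bar u)]^p\le c_\eta\cE(B_4)$.
\end{lemma}

\begin{proof}
The first claim follows from $|u(y)-\bar u|^p\le\fint_A|Du|^p\,dx$ and from $|x-y|\le2(1+|y|)$ for $x\in A$. For the second, we have $S=(u(y)-\bar u)D\eta$ and
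\[
\int_{\R^n}\frac{|D\eta|^p}{|x-y|^{n+sp}}\,dx\le\frac{c_\eta}{(1+|y|)^{n+sp}}.
\]
Indeed, for $|y|\le8$ we use $|D\eta|\le c_\eta\min\{1,|x-y|\}$, and for $|y|>8$ only $x\in B_4$ contribute.
\end{proof}

\subsection{The increments of a paraproduct}
Fix $0\le\varphi\in C_c^\infty(B_1)$ with $\int\varphi=1$, and let $f_t\coloneqq f*t^{-n}\varphi(\cdot/t)$. All sums over $t$ run through $\{1,\frac12,\frac14,\dots\}$, and $\sigma$ belongs to this set. We define
\[
\Delta_1f\coloneqq f_1,\qquad\Delta_tf\coloneqq f_t-f_{2t}\quad(t<1),\qquad\Pi_\sigma(f,g)\coloneqq\sum_{t\ge\sigma}\Delta_tf\otimes g_t .
\]
Thus $\Pi_\sigma(f,g)$ is smooth, and $\sum_{t\ge\sigma}\Delta_tf=f_\sigma$.

\begin{lemma}\label{lem.para}
Let $f\in W^{s,p}(\R^n;\R^N)$ and $g\in L^p_{\rm loc}(\R^n;\R^N)$. Then, uniformly in $\sigma$,
\[
\big\|D\Pi_\sigma(f,g)-Df_\sigma\otimes g(y)\big\|_\nu\le c\,[g]_*\big(\|f\|_{L^p}+[f]\big).
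\]
\end{lemma}

\begin{proof}
We may assume $[g]_*=1$. By the product rule, the function to be estimated is $\sum_{t\ge\sigma}(I_t+J_t)$, where
\[
I_t\coloneqq D\Delta_tf\otimes(g_t-g)(y),\qquad J_t\coloneqq\Delta_tf(x)\otimes Dg_t .
\]

\textbf{Bounds for $f$.} Let $F_1\coloneqq|f|^p$, and $F_t(z)\coloneqq\fint_{B_{4t}(z)}|f(z)-f(z')|^p\,dz'$ for $t<1$. The kernels of $\Delta_t$ and $t\nabla\Delta_t$ are supported in $B_{2t}$ and bounded by $ct^{-n}$, and they have mean zero if $t<1$. Hence
\begin{equation}\label{eq.f}
|\Delta_tf(x)|^p+|t\nabla\Delta_tf(x)|^p\le c\fint_{B_{2t}(x)}F_t\,dz .
\end{equation}
Put $b_t^p\coloneqq t^{-sp}\int F_t\,dz$. Since $\sum_{t>r/4}t^{-n-sp}\le cr^{-n-sp}$ for $r>0$, we have
\begin{equation}\label{eq.b}
\sum_tb_t^p\le\|f\|_{L^p}^p+c[f]^p .
\end{equation}

\textbf{Bounds for $g$.} For all $t>0$ and $x,y,z\in\R^n$,
\begin{equation}\label{eq.g}
\fint_{B_{2t}(z)}|g_t-g|^p\le c,\qquad|Dg_t(x,y)|\le c\log\Big(1+\frac{|x-y|}t\Big).
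\end{equation}
The first integral is at most $c\fint_B\fint_B|Dg|^p$ with $B=B_{3t}(z)$. For the second bound, note that $|\nabla g_t|+|\partial_tg_t|\le c/t$, again because the kernels have mean zero. We integrate this along the polygon with vertices $(x,t)$, $(x,t+r)$, $(y,t+r)$, $(y,t)$, where $r=|x-y|$.

\textbf{Estimate of $I_t$ and $J_t$.} For any $h'\in\R^n$, Fubini's theorem, \eqref{eq.f} and \eqref{eq.g} give
\[
\int\big(|\Delta_tf|^p+|t\nabla\Delta_tf|^p\big)(y+h')\,|g_t-g|^p(y)\,dy\le c\int F_t(z)\fint_{B_{2t}(z-h')}|g_t-g|^p\,dy\,dz\le ct^{sp}b_t^p .
\]
Write $x=y+h$. If $|h|>t$, we use this with $h'=0$ and $h'=h$. If $|h|\le t$, we use it with $h'=\lambda h$ in the identity $D\Delta_tf=\int_0^1\nabla\Delta_tf(y+\lambda h)h\,d\lambda$. In both cases
\[
\|I_t(\cdot+h,\cdot)\|_{L^p}\le ct^sb_t\min\{1,|h|/t\}\le ct^sb_t\log(1+|h|/t).
\]
The last bound also holds for $J_t$, by \eqref{eq.g} and because $\|\Delta_tf\|_{L^p}\le ct^sb_t$ by \eqref{eq.f}.

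\textbf{Summation.} Let $k(\lambda)\coloneqq\lambda^{-s}\log(1+\lambda)$. Since $0<s<1$, this function decays like a power at $0$ and at $\infty$. Therefore $\sum_tk(|h|/t)\le c$ and $\int k(|h|/t)|h|^{-n}\,dh\le c$. By Minkowski's and H\"older's inequalities,
\[
\Big\|\sum_{t\ge\sigma}(I_t+J_t)\Big\|_\nu^p\le c\int\Big(\sum_tb_t\,k(|h|/t)\Big)^p\frac{dh}{|h|^n}\le c\int\sum_tb_t^p\,k(|h|/t)\frac{dh}{|h|^n}\le c\sum_tb_t^p .
\]
Now \eqref{eq.b} completes the proof.
\end{proof}

\section{Decay estimates}\label{sec.decay}
Throughout this section $p=n/s$ and $\gamma\in(1,\infty)$. We first show that $\cL u$, which the equation only places in $L^1$, is bounded in the dual of the energy space.

\begin{proposition}\label{prop.key}
Let $u$ be a weak solution to \eqref{eq.main} in $B_4$ with $E\coloneqq\cE(B_4)\le1$. Then
\[
|\langle\cL u,w\rangle|\le\big(cE+c_\gamma\|\mu\|_{L^\gamma(B_4)}\big)[w]\qquad\text{for all }w\in\hW_{00}(B_2;\R^N).
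\]
\end{proposition}

\begin{proof}
Fix $\zeta\in C_c^\infty(B_{7/2};[0,1])$ with $\zeta=1$ on $B_3$. With $\bar u$ and $T$ as in Lemma \ref{lem.cut} and $\sigma\le\frac12$, we set
\[
g\coloneqq\bar u+\zeta(u-\bar u),\qquad P\coloneqq\Pi_\sigma(w,g),\qquad Q\coloneqq DP-Dw_\sigma\otimes u(y).
\]
The matrix field $P$ is smooth and supported in $\overline{B_3}$, and $Q$ vanishes outside $\mathcal CB_4$.

\textbf{Estimate of $Q$.} The function $Q$ differs from the one in Lemma \ref{lem.para} by $Dw_\sigma\otimes(u-g)(y)$. This term vanishes unless $|y|\ge3$ and $|x|\le\frac52$. There it is bounded by $|w_\sigma(x)||u(y)-\bar u|$, and $|x-y|\ge(1+|y|)/8$. Hence Lemma \ref{lem.para} and \eqref{eq.sob} give
\begin{equation}\label{eq.Q0}
\|Q\|_\nu\le c\big([g]_*+T^{1/p}\big)[w].
\end{equation}
Since $n=sp$, we have $[g]_*\le c[g]$. By Lemma \ref{lem.cut} and $E\le1$, it follows that
\begin{equation}\label{eq.Q}
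\|Q\|_\nu\le cE^{1/p}[w],\qquad[P]\le[w_\sigma]+\|Q\|_\nu\le c[w].
\end{equation}

\textbf{The test function.} Let $\Phi\coloneqq P-P^T$ and $\phi\coloneqq\Phi u$. Then $D\phi=\Phi(x)Du+(D\Phi)u(y)$, so $\phi$ is bounded, supported in $\overline{B_3}$ and belongs to $W^{s,p}(\R^n)$. As $\Phi$ is antisymmetric, $\phi\cdot u=0$. Thus \eqref{eq.tan}, \eqref{eq.sob} and \eqref{eq.Q} give
\begin{equation}\label{eq.mu}
|\langle\cL u,\phi\rangle|\le2\|\mu\|_{L^\gamma(B_4)}\|P\|_{L^{\gamma'}}\le c_\gamma\|\mu\|_{L^\gamma(B_4)}[w].
\end{equation}

\textbf{Comparison of $\phi$ with $w_\sigma$.} By antisymmetry, $Du\cdot\Phi(x)Du=0$. Since $|u|=1$, we also have
\[
(D\Phi)u(y)=Dw_\sigma-\big(Dw_\sigma\cdot u(y)\big)u(y)+(Q-Q^T)u(y),\qquad Du\cdot u(y)=-\tfrac12|Du|^2 .
\]
Therefore
\[
|Du\cdot(D\phi-Dw_\sigma)|\le|Du|\big(\tfrac12|Du||Dw_\sigma|+2|Q|\big).
\]
The first term in the bracket needs no separate estimate, because the definition of $Q$ gives
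\[
Dw_\sigma\otimes Du=Q(x,y)+Q(y,x).
\]
By H\"older's inequality on $\mathcal CB_4$ and \eqref{eq.Q}, we obtain
\[
|\langle\cL u,\phi-w_\sigma\rangle|\le cE^{1/p'}\|Q\|_\nu\le cE[w].
\]
We add \eqref{eq.mu} and let $\sigma\to0$, using that $w_\sigma\to w$ in $W^{s,p}(\R^n)$.
\end{proof}

We can now fill the hole.

\begin{lemma}\label{lem.decay}
There are $\epsilon,\delta\in(0,1)$, depending only on $n,s,\Lambda$, such that every weak solution to \eqref{eq.main} in $B_4$ with $\cE(B_4)\le\epsilon^p$ satisfies
\[
\cE(B_1)\le4^{-p\delta}\cE(B_4)+c_\gamma\|\mu\|_{L^\gamma(B_4)}^{p'} .
\]
\end{lemma}

\begin{proof}
Let $E\coloneqq\cE(B_4)$, $H\coloneqq\cE(B_4\setminus B_1)$ and $m\coloneqq\|\mu\|_{L^\gamma(B_4)}$. Fix $\eta\in C_c^\infty(B_2;[0,1])$ with $\eta=1$ on $B_1$, and let $w\coloneqq\eta(u-\bar u)$. By Lemma \ref{lem.cut}, $[w]\le cE^{1/p}$ and $Dw=\eta(x)Du+S$, where $\|S\|_\nu\le cH^{1/p}$ and $S$ vanishes outside $\mathcal CB_2$. H\"older's inequality and Proposition \ref{prop.key} give
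\begin{align*}
E-H\le\Lambda\iint\eta(x)|Du|^pa\,d\nu&\le\Lambda|\langle\cL u,w\rangle|+cE^{1/p'}H^{1/p}\\
&\le c\epsilon E+c_\gamma mE^{1/p}+cE^{1/p'}H^{1/p}.
\end{align*}
We choose $\epsilon$ with $c\epsilon\le\frac12$ and use Young's inequality to get $E\le c_1H+c_\gamma m^{p'}$ for some $c_1=c_1(n,s,\Lambda)\ge2$. Hence
\[
\cE(B_1)=E-H\le(1-1/c_1)E+c_\gamma m^{p'},
\]
and we define $\delta$ by $4^{-p\delta}=1-1/c_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.pot} and Theorem \ref{thm.holder}]
Let $M$ denote the last term in the bracket in Theorem \ref{thm.pot}. We may assume it is finite. By its definition,
\begin{equation}\label{eq.M}
r^{sp}\Big(\fint_{B_r(x_0)}|\mu|^\gamma\,dx\Big)^{1/\gamma}\le(Mr^\vartheta)^{p-1}\qquad\text{for }0<r\le R .
\end{equation}
The map $u(x_0+\lambda\,\cdot)$ solves \eqref{eq.main} with a kernel of the same class and datum $\lambda^{sp}\mu(x_0+\lambda\,\cdot)$. Since $n=sp$, this rescaling preserves the energy. Thus Lemma \ref{lem.decay} gives
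\[
\cE(B_{r/4}(x_0))\le4^{-p\delta}\cE(B_r(x_0))+c_\gamma M^pr^{p\vartheta}\qquad\text{for }0<r\le R .
\]
With $r_j\coloneqq4^{-j}R$, the numbers $z_j\coloneqq r_j^{-p\vartheta}\cE(B_{r_j}(x_0))$ satisfy $z_{j+1}\le4^{-p(\delta-\vartheta)}z_j+c_\gamma M^p$. Hence $z_j\le z_0+c_{\gamma,\vartheta}M^p$, and therefore
\[
\cE(B_r(x_0))\le c_{\gamma,\vartheta}\big(\epsilon R^{-\vartheta}+M\big)^pr^{p\vartheta}\qquad\text{for }0<r\le R .
\]
Together with \eqref{eq.poinc}, this proves Theorem \ref{thm.pot}.

In the setting of Theorem \ref{thm.holder} we have $e\in L^1(\Omega)$, so there is $R_0\le R$ such that $\cE(B_{R_0}(x))\le\epsilon^p$ for all $x\in B_R(x_0)$. Since $\gamma(sp-\vartheta(p-1))=n$, the maximal function on these balls is at most $c\int_{B_{2R}(x_0)}|\mu|^\gamma$. Theorem \ref{thm.pot} and Campanato's criterion give $u\in C^\vartheta(B_R(x_0))$.
\end{proof}

\section{Regularity up to the exponent of the homogeneous system}\label{sec.sharp}
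In this section we prove Theorem \ref{thm.sharp}. We insert Proposition \ref{prop.key} into a standard comparison argument, of the kind also used in \cite{KNS26}. From now on $n\ge sp$ and $\gamma>n/(sp)$, and constants may also depend on $\gamma$, $\vartheta$, $\alpha$, $c_0$ and on the exponent $\beta$ below. We write
\[
\widehat\cE(B_r(z))\coloneqq r^{sp-n}\cE(B_r(z)),\qquad\omega(B)\coloneqq\sup_{\text{balls }B'\subset B}\widehat\cE(B')^{1/p}.
\]
If $n=sp$, then simply $\omega(B)^p=\cE(B)$.

\begin{lemma}\label{lem.key2}
Let $u$ be a weak solution to \eqref{eq.main} in $B_4$ with $\omega(B_4)\le1$. Then
\[
|\langle\cL u,w\rangle|\le c\big(\omega(B_4)\cE(B_4)^{1/p'}+\|\mu\|_{L^\gamma(B_4)}\big)[w]\qquad\text{for all }w\in\hW_{00}(B_2;\R^N).
\]
\end{lemma}

\begin{proof}
Since $\gamma'(n-sp)<n$, we may use \eqref{eq.sob} with $q=\gamma'$. Also $T\le c\,\omega(B_4)^p$. The proof of Proposition \ref{prop.key} therefore applies once we show that $[g]_*\le c\,\omega(B_4)$ in \eqref{eq.Q0}.

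Let $B$ be a ball of radius $r$. If $r\ge\frac14$, then $\fint_B\fint_B|Dg|^p\le c\|g-\bar u\|_{L^p}^p\le cT$. If $r<\frac14$, then either $g$ is constant on $B$, or $B\subset B_4$. In the latter case $|Dg|\le|Du|+cr|u(y)-\bar u|$ on $B\times B$, and $|u(y)-\bar u|^p\le c\,e(y)$ by Jensen's inequality. Thus
\[
\fint_B\fint_B|Dg|^p\le c(r^{sp}+r^p)\fint_Be\le c\,\omega(B_4)^p .\qedhere
\]
\end{proof}

For $q\in\{p-1,p\}$, we define the excess
\[
Y_q(f;r)\coloneqq r^{s-n/p}[f]_{W^{s,p}(B_r)}+\Tail_q\big(f-(f)_{B_r};B_r\big).
\]
H\"older's inequality, Jensen's inequality and \eqref{eq.poinc} show that
\begin{equation}\label{eq.Y}
Y_{p-1}(f;r)\le cY_p(f;r),\qquad c^{-1}Y_p(f;r)^p\le r^{sp-n}\iint_{B_r\times\R^n}|Df|^p\,d\nu\le cY_p(f;2r)^p,
\end{equation}
and that $Y_q(f;r')\le c_\tau Y_q(f;r)$ for $\tau r\le r'\le r$.

\begin{lemma}\label{lem.comp}
Let $0<\beta\le\alpha$ with $\beta q<sp$. Suppose that $u\in\hW(B_8;\R^N)$ satisfies $|\langle\cL u,w\rangle|\le F^{p-1}[w]$ for all $w\in\hW_{00}(B_1;\R^N)$. Then
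\[
Y_q(u;\rho)\le c\rho^\beta Y_q(u;8)+c_\rho F\qquad\text{for }0<\rho\le\tfrac18 .
\]
\end{lemma}

\begin{proof}
Let $v$ minimize $\iint_{\mathcal CB_1}|Dv|^pa\,d\nu$ in $u+\hW_{00}(B_1;\R^N)$, so that $\cL v=0$ in $B_1$.

\textbf{Decay of $v$.} Put $Y\coloneqq Y_q(v;1)$ and $\tilde v\coloneqq v-v(0)$. We apply \eqref{eq.adm} to $v-(v)_{B_1}$ and use \eqref{eq.poinc}. This gives $|\tilde v(y)|\le cY|y|^\beta$ on $B_{1/4}$ and $|v(0)-(v)_{B_1}|\le cY$. As $\beta q<sp$, it follows that
\[
K\coloneqq\sup_{B_{2\rho}}|\tilde v|+\Tail_q(\tilde v;B_\rho)\le c\rho^\beta Y .
\]
Next we test $\cL v=0$ with $\eta^p\tilde v$, where $\eta\in C_c^\infty(B_{3\rho/2};[0,1])$, $\eta=1$ on $B_\rho$ and $|\nabla\eta|\le c/\rho$. For $x,y\in B_{2\rho}$ with $\eta(x)\ge\eta(y)$, Young's inequality gives
\[
|Dv|^{p-2}Dv\cdot D(\eta^p\tilde v)\ge\tfrac12\eta(x)^p|Dv|^p-cK^p|D\eta|^p .
\]
For $y\notin B_{2\rho}$, the left-hand side is at least $-cK\eta(x)^p(K^{p-1}+|\tilde v(y)|^{p-1})$. Integrating, we find $\rho^{sp-n}[v]_{W^{s,p}(B_\rho)}^p\le cK^p$. Hence $Y_q(v;\rho)\le cK\le c\rho^\beta Y_q(v;1)$.

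\textbf{Comparison.} Let $w\coloneqq u-v$ and
\[
V\coloneqq\big(|Du|^{p-2}Du-|Dv|^{p-2}Dv\big)\cdot Dw\ge c^{-1}(|Du|+|Dv|)^{p-2}|Dw|^2 .
\]
For any $\kappa\in(0,1)$ we have $|Dw|^p\le\kappa^p|Du|^p+c_\kappa V$, as one sees by distinguishing whether $|Dw|\le\kappa|Du|$ or not. Moreover, $\iint Va\,d\nu=\langle\cL u,w\rangle\le F^{p-1}[w]$. Since $w$ vanishes outside $B_1$,
\[
[w]^p\le c[w]_{W^{s,p}(B_2)}^p\le c\kappa^pY_q(u;8)^p+c_\kappa F^{p-1}[w].
\]
Thus $[w]\le c\kappa Y_q(u;8)+c_\kappa F$. By the decay of $v$ and \eqref{eq.Y} applied to $w$,
\[
Y_q(u;\rho)\le cY_q(v;\rho)+cY_q(w;\rho)\le c\rho^\beta Y_q(u;8)+c_\rho[w].
\]
It remains to choose $\kappa$ small in terms of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
Let $0<\vartheta<\delta_*$. We first consider a weak solution in $B_1$ with $\omega(B_1)\le\epsilon$ and
\begin{equation}\label{eq.norm}
r^{sp}\Big(\fint_{B_r(z)}|\mu|^\gamma\,dx\Big)^{1/\gamma}\le r^{\vartheta(p-1)}\qquad\text{for }B_r(z)\subset B_1 .
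\end{equation}
If $n=sp$, we assume this only for $z=0$. We claim that, if $\epsilon$ is small, then
\begin{equation}\label{eq.claim}
\fint_{B_r}|u-(u)_{B_r}|\,dx\le cr^\vartheta\qquad\text{for }0<r\le1 .
\end{equation}
On each ball in \eqref{eq.norm}, with the excess centered at $z$, Lemmas \ref{lem.key2} and \ref{lem.comp} give after rescaling
\begin{equation}\label{eq.iter}
Y_q(u;\tau r)\le c\tau^\beta Y_q(u;r)+c_\tau\Big(\omega(B_{r/2}(z))^{\frac1{p-1}}\,\widehat\cE(B_{r/2}(z))^{\frac1p}+r^\vartheta\Big)
\end{equation}
for $0<\tau\le\frac1{64}$. We use this twice.

First let $q=p$ and $\theta\coloneqq\vartheta/p'$, and fix $\theta<\beta'<\beta<\min\{\alpha,s\}$. By \eqref{eq.Y}, the bracket in \eqref{eq.iter} is at most $c\epsilon^{1/(p-1)}Y_p(u;r)+r^\theta$. Choosing first $\tau$ and then $\epsilon$ small, we get
\[
Y_p(u;\tau r)\le\tau^{\beta'}Y_p(u;r)+cr^\theta .
\]
We iterate this as in Section \ref{sec.decay}, starting from $Y_p(u;\frac12)\le c$. This gives $Y_p(u;r)\le cr^\theta$ for $r\le\frac12$ and all centers $z\in B_{1/2}$ (only $z=0$ if $n=sp$). In either case \eqref{eq.Y} implies $\omega(B_r)\le cr^\theta$ for $r\le1$.

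Now let $q=p-1$, $z=0$ and $\vartheta<\beta<\delta_*$. The bracket in \eqref{eq.iter} is at most $\omega(B_r)^{p'}+r^\vartheta\le cr^\vartheta$. Choosing $\tau$ small and iterating again, we obtain $Y_{p-1}(u;r)\le cr^\vartheta$. By \eqref{eq.poinc}, this proves \eqref{eq.claim}.

To prove (a), let $M$ be as in \eqref{eq.M} and put $R'\coloneqq\min\{R,M^{-1/\vartheta}\}$. The rescaling of $u$ from $B_{R'}(x_0)$ to $B_1$ satisfies \eqref{eq.norm}, so
\[
\fint_{B_r(x_0)}|u-(u)_{B_r(x_0)}|\,dx\le c(r/R')^\vartheta\le c\big(R^{-\vartheta}+M\big)r^\vartheta
\]
for $r\le R'$. For $R'<r\le R$ the same bound follows from $|u|=1$. As $\epsilon$ is a fixed constant, this is the estimate of Theorem \ref{thm.pot}, and Theorem \ref{thm.holder} follows from it as before.

In case (b), the left-hand side of \eqref{eq.norm} is at most $c\|\mu\|_{L^\gamma(B_{2R}(x_0))}r^{\vartheta(p-1)}$ for every $B_r(z)\subset B_{2R}(x_0)$. Hence there is $R'\le R$ such that \eqref{eq.claim} applies, after rescaling, to every ball $B_{R'}(x)$ with $x\in B_R(x_0)$. Campanato's criterion completes the proof.
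\end{proof}

\end{document}
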